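\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\law}{\mathbf{P}}
\newcommand{\indic}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tm}{t_{\mathrm{mix}}}
\newcommand{\tc}{t_{\mathrm{caus}}}
\newcommand{\tf}{t_{\mathrm{faith}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Delayed bridges and causal coupling]{Delayed Markov bridges and causal coupling of rapidly mixing chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
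\keywords{Markov bridge, causal coupling, faithful coupling, mixing time, conductance, relative entropy}

\begin{abstract}
We construct a coupling of two copies of a finite lazy Markov chain in which the second copy is computed from the past and present of the first, and which coalesces in time $O(\tm^2)$. For a reversible chain the time is also $O(\tm\log(1/\pi_*))$, where $\pi_*$ is the smallest stationary probability. Thus every rapidly mixing lazy chain has a fast coupling that never looks ahead. In contrast, Anil Kumar and Ramesh showed that exponential time can be necessary when both copies must be Markov in their joint filtration. Both of our bounds are attained, up to constants, on Ramanujan graphs. Laziness cannot be dropped from either bound, nor reversibility from the second.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we determine how quickly two copies of a finite Markov chain can be made to coalesce when the second copy has to be produced in real time from the first. The background is the work of Anil Kumar and Ramesh \cite{KR}, who asked whether couplings that use no information about the future are as powerful as conductance for establishing rapid mixing.

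The time needed to couple two copies $X$ and $Y$ of a chain bounds its mixing time $\tm$ from above. Griffeath \cite{Griffeath} proved that some coupling makes this bound exact, but in his coupling the steps of each copy depend on the future of the other. The couplings used in practice are almost always \emph{faithful} \cite{Rosenthal}: each copy obeys the transition matrix conditionally on the past of both. Markovian couplings are of this kind, and their limitations are well documented; see \cite{BK}. In particular, it is shown in \cite{KR} that the Jerrum--Sinclair chain \cite{JS} on the matchings of certain graphs mixes in polynomial time, while every faithful coupling of it takes exponential time. The usual way around such obstacles is to let the coupling look ahead, as in \cite{HV}.

Faithfulness, however, is a stronger requirement than the absence of look-ahead. Suppose that $X$ is revealed to us one step at a time. What we need is a process $Y$ such that
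\begin{enumerate}
 \item[(i)] $Y_t$ is determined by $X_0,\dots,X_t$ and by randomness independent of $X$,
 \item[(ii)] $Y$, observed on its own, is a copy of the chain.
\end{enumerate}
Following the usage in optimal transport \cite{Lassalle, BBLZ}, we call such a coupling \emph{causal}.\footnote{In optimal transport faithful couplings are called bicausal; see \cite{Moulos}. The word `causal' in \cite{KR} refers to this smaller class, so our results do not contradict that paper.} These two conditions are close to the informal description of the coupling method in \cite[Section 6]{Guruswami}. The lower bound of \cite{KR} does not cover them, and so it leaves open whether rapid mixing implies the existence of a fast coupling without look-ahead. We have not seen this one-sided form of the question treated separately. The general upper bounds that we know of come from faithful couplings, such as the independent one, whose meeting time is controlled by the maximal hitting time for reversible chains \cite{Aldous}. That quantity is at least of the order of the number of states.

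We settle the question in Theorem \ref{t:main}. Let $\tc$ be the time needed by the best causal coupling and $\pi_*$ the smallest stationary probability. Then, with an absolute constant $C$,
\begin{equation}\label{e:intro}
 \tc\le C\,\tm^2 \qquad\text{and}\qquad \tc\le C\,\tm\log(1/\pi_*),
\end{equation}
the first bound for every lazy chain and the second for every lazy reversible chain. In particular the Jerrum--Sinclair chain has a causal coupling with polynomial coalescence time whenever it mixes rapidly. Theorem \ref{t:sharp} shows that neither bound can be improved and that the hypotheses are needed. For the lazy walk on suitable expanders with $N$ vertices, the best unrestricted, causal and faithful couplings take times of order $\log N$, $\log^2N$ and at least a power of $N$, respectively.

The coupling is built in two stages. First $Y$ is steered to a position that $X$ occupied $\tm$ steps earlier. This requires no look-ahead, and it yields a shift-coupling in the sense of \cite{AT}. Then the delay has to be removed. The classical recipe is Ornstein's coupling (see \cite{Lindvall}), which uses the holding steps of the chain to make the delay perform a random walk. It leads to the first bound in \eqref{e:intro}.

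That recipe changes the delay by one unit at a time, and so it cannot give the second bound. We use instead the fact that a delay of $\ell$ allows $Y$ to inspect $\ell$ steps of the path that it is following. We stop this piece of path early on one event and late on another, in such a way that the two changes cancel exactly in the law of the end point, and we let $Y$ run a bridge to that point. Steering a process to a target known in a larger filtration, without disturbing its own law, is a device familiar from models of insider trading \cite{Back, CX}. Here it turns the delay into a martingale. For reversible chains an entropy inequality shows that this martingale can take steps of order $\ell/\sqrt{\log(1/\pi_*)}$. Like Griffeath's theorem, ours is an existence result: the construction uses the powers of the transition matrix, and we make no claim that it is computationally efficient.

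Section \ref{s:setting} contains the definitions. In Section \ref{s:criterion} we analyse the delay and give sufficient conditions for fast coalescence. A process satisfying these conditions is constructed in Section \ref{s:construction}. In Section \ref{s:main} we prove \eqref{e:intro} and the matching lower bounds.

\section{The setting}\label{s:setting}
Let $P$ be an irreducible and aperiodic transition matrix on a finite set $E$ with at least two points. We write $\pi$ for its stationary distribution, $\pi_*:=\min_a\pi(a)$, and $\law_x$ for the law of the chain started at $x$. The chain is \emph{lazy} if $P(a,a)\ge 1/2$ for all $a$, and \emph{reversible} if $Q(a,b):=\pi(a)P(a,b)$ is symmetric. With $\|\mu-\nu\|:=\max_{A\subset E}|\mu(A)-\nu(A)|$, the mixing time is
\[
 \tm:=\min\Big\{t:\ \max_{x}\|P^t(x,\cdot)-\pi\|\le 1/4\Big\}.
\]
Since $\pi_*\le1/2$, we have $\tm\ge1$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

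\begin{defn}\label{d:causal}
A \emph{coupling from $(x,y)$} is a pair of processes $X$ and $Y$, on a common probability space, with laws $\law_x$ and $\law_y$. Put $\F_t:=\sigma(X_u,Y_u;\,u\le t)$. The coupling is
\begin{enumerate}
 \item[i)] \emph{causal} if $\prob(X_{t+1}=b\,|\,\F_t)=P(X_t,b)$ for all $t\ge0$ and $b\in E$;
 \item[ii)] \emph{faithful} if, in addition, $\prob(Y_{t+1}=b\,|\,\F_t)=P(Y_t,b)$ for all $t$ and $b$.
\end{enumerate}
Its \emph{coalescence time} is $\tau:=\inf\{t:\ X_u=Y_u\text{ for all }u\ge t\}$.
\end{defn}

If each $Y_t$ is a function of $X_0,\dots,X_t$ and of one random element independent of $X$, then the coupling is causal. Conversely, every causal coupling can be realised in this way, by drawing $Y_t$ from its conditional law given $X_0,\dots,X_t$ and $Y_0,\dots,Y_{t-1}$. Hence the definition agrees with the one in the Introduction. Iterating i) shows that, given $\F_t$, the process $(X_{t+u})_{u\ge0}$ has law $\law_{X_t}$.

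\begin{defn}
Let $d_{\mathrm{caus}}(t):=\max_{x,y}\inf\prob(X_t\ne Y_t)$, where the infimum is over causal couplings from $(x,y)$. The \emph{causal coupling time} is
\[
 \tc:=\min\{t:\ d_{\mathrm{caus}}(t)\le1/4\}.
\]
The time $\tf$ is defined in the same way with faithful couplings.
\end{defn}

The coupling inequality gives $\tm\le\tc\le\tf$. We shall need to restart causal couplings at deterministic times.

\begin{lem}\label{l:restart}
The function $d_{\mathrm{caus}}$ is nonincreasing. Moreover, suppose that $T\ge1$ and that from every pair there is a causal coupling with $\prob(X_T\ne Y_T)\le3/4$. Then $\tc\le5T$, and from every pair there is a causal coupling with $\expec[\tau]\le4T$.
\end{lem}

\begin{proof}
Run a causal coupling up to a fixed time $t$ and, given $\F_t$, continue with a causal coupling from $(X_t,Y_t)$. If $X_t=Y_t$, choose the one whose two components are equal. Given $\F_t$, and hence also given its own past, each component continues as the chain from its current position. So the result is a coupling, and it inherits property i) from the two pieces. This proves the first claim. Restarting at every multiple of $T$ gives $\prob(\tau>kT)\le(3/4)^k$. The other claims follow, as $(3/4)^5<1/4$.
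\end{proof}

\section{A criterion for coalescence}\label{s:criterion}
We begin with an informal calculation. Suppose that $Y_t=X_{t-\ell}$, and call $\ell$ the \emph{delay}. In choosing $Y_{t+1}$ we may use the $\ell+1$ steps of $X$ that follow time $t-\ell$. If $Y$ covers in $s$ steps the ground that $X$ covered in $s+\delta$ or $s-\delta$ steps, the delay becomes $\ell-\delta$ or $\ell+\delta$. This has a chance of going unnoticed in the law of $Y$ when a shift of $\delta$ in time changes $P^s(a,\cdot)$ only moderately. If the two changes are equally likely, about $\ell^2/\delta^2$ such moves alter the delay by a constant factor, and they take time $\ell^2s/\delta^2$. The time to reach zero should therefore be the sum of these quantities over dyadic values of $\ell$.

To make this precise, write $m:=\tm$ and let $J$ be the integer with $4m\le2^J<8m$.

\begin{defn}\label{d:schedule}
A \emph{schedule} is a family of pairs of integers $(s_j,\delta_j)_{0\le j<J}$ such that
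\begin{enumerate}
 \item[i)] $1\le\delta_j\le s_j$ and $s_j+\delta_j\le2^j+1$;
 \item[ii)] $\|P^{s_j-\delta_j}(a,\cdot)-P^{s_j}(a,\cdot)\|\le1/2$ for every $a\in E$.
\end{enumerate}
Its \emph{cost} is $\Gamma:=\sum_{j<J}4^js_j/\delta_j^2$.
\end{defn}

Given a schedule, define for integers $\ell\ge0$
\[
 (s(\ell),\delta(\ell)):=\begin{cases}(s_j,\delta_j),& 2^j\le\ell<2^{j+1},\ j<J,\\ (1,0),& \ell=0\text{ or }\ell\ge2^J.\end{cases}
\]
By i),
\begin{equation}\label{e:room}
 s(\ell)+\delta(\ell)\le\ell+1\quad\text{and}\quad\delta(\ell)\le\ell,\qquad\ell\ge0.
\end{equation}
Let $\eps$ take the values $-1,0,1$ with probabilities $1/4,1/2,1/4$. The \emph{delay chain} is the Markov chain on the nonnegative integers that starts at $m$ and moves from $\ell$ to $\ell+\delta(\ell)\eps$. It is a martingale, and it is absorbed at $0$.

\begin{lem}\label{l:delay}
Let $(\Lambda_k)_{k\ge0}$ be the delay chain and $\kappa:=\inf\{k:\Lambda_k=0\}$. With probability at least $1/2$, we have $\kappa<\infty$ and $\sum_{k<\kappa}s(\Lambda_k)\le128\,\Gamma$.
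\end{lem}

\begin{proof}
Fix $j<J$, put $h:=2^{j+1}$, and let $\phi(u):=4h^2-((2h-u)^+)^2$. On $[0,\infty)$ this function is concave with values in $[0,4h^2]$, so $\phi(\Lambda)$ is a bounded supermartingale. If $2^j\le\ell<h$, then $\ell\pm\delta_j\in[0,2h]$, where $\phi$ is quadratic. Hence $\expec[\phi(\ell+\delta_j\eps)]=\phi(\ell)-\delta_j^2/2$. It follows that
\[
 \frac{\delta_j^2}{2}\,\expec\Big[\sum_{k\ge0}\indic_{[2^j\le\Lambda_k<2^{j+1}]}\Big]\le4h^2=16\cdot4^j.
\]
Therefore $\Theta:=\sum_{k\ge0}s(\Lambda_k)\indic_{[1\le\Lambda_k<2^J]}$ has expectation at most $32\Gamma$, and $\prob(\Theta>128\Gamma)\le1/4$. The maximal inequality for nonnegative martingales gives $\prob(\sup_k\Lambda_k\ge2^J)\le m2^{-J}\le1/4$. Outside these two events $\sum_{k<\kappa}s(\Lambda_k)=\Theta\le128\Gamma$, which forces $\kappa<\infty$ because $s\ge1$.
\end{proof}

This gives the following sufficient conditions.

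\begin{thm}\label{t:criterion}
Fix a schedule of cost $\Gamma$. Suppose that from every pair there is a causal coupling, together with an event $S$ and random integers $0\le r_k\le t_k$, $k\ge2$, such that, with $L_k:=t_k-r_k$,
\begin{enumerate}
 \item[i)] $\prob(S)\ge1/2$, $r_2=m$ and $t_2=2m$;
 \item[ii)] on $S$ we have $Y_{t_k}=X_{r_k}$ and $t_{k+1}=t_k+s(L_k)$ for all $k\ge2$;
 \item[iii)] given $S$, the process $(L_{k+2})_{k\ge0}$ is the delay chain.
\end{enumerate}
Then $\tc\le10m+640\Gamma$, and from every pair there is a causal coupling with $\expec[\tau]\le10m+640\Gamma$.
\end{thm}

\begin{proof}
Let $T:=2m+\lfloor128\Gamma\rfloor$. By Lemma \ref{l:delay}, with probability at least $1/4$ the event $S$ occurs and there is a $k$ with $L_k=0$ and $t_k\le T$. From this index on, the delay stays at $0$ and the times $t_k$ increase by one at each step. So ii) yields $X_T=Y_T$. Now apply Lemma \ref{l:restart}.
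\end{proof}

\section{Construction of a delayed bridge}\label{s:construction}
Throughout this section a schedule and two states $x,y$ are fixed. Our aim is to build a coupling with the properties listed in Theorem \ref{t:criterion}. We first need a way of reading a random number of steps of $X$ without changing the law of the end point. Stopping rules with a prescribed final distribution are the subject of \cite{Rost, LW}. The one below is designed to be bounded and to have a large variance.

\begin{lem}\label{l:stop}
Let $a\in E$, and let $0\le\delta\le s$ be integers with $\|P^{s-\delta}(a,\cdot)-P^s(a,\cdot)\|\le1/2$. Let $Z$ have law $\law_a$, and let $U$ be uniform on $[0,1]$ and independent of $Z$. Then there is a stopping time $\theta$ of the filtration $(\sigma(U,Z_u;\,u\le t))_{t\ge0}$ such that $\theta$ has the law of $s+\delta\eps$ and $Z_\theta$ has law $P^s(a,\cdot)$.
\end{lem}

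\begin{proof}
If $\delta=0$, take $\theta=s$. Otherwise put $\mu:=P^{s-\delta}(a,\cdot)$ and $\nu:=\mu P^\delta$. The measure $\mu\wedge\nu$ has mass at least $1/2$, so there is a nonnegative measure $\alpha\le\frac12(\mu\wedge\nu)$ of mass $1/4$. Since $\alpha P^\delta\le\frac12\mu P^\delta$, we have
\[
 \nu':=\nu-\alpha P^\delta\ge\nu/2\ge\alpha .
\]
Split $U$ into two independent uniform variables $U'$ and $U''$, and define
\[
 A:=[U'\mu(Z_{s-\delta})<\alpha(Z_{s-\delta})],\qquad B:=A^c\cap[U''\nu'(Z_s)<\alpha(Z_s)].
\]
Set $\theta:=s-\delta$ on $A$, $\theta:=s+\delta$ on $B$, and $\theta:=s$ elsewhere. This is a stopping time.

By definition $\prob(A,\,Z_{s-\delta}\in\cdot)=\alpha$. The Markov property then gives, in turn,
\[
 \prob(A^c,\,Z_s\in\cdot)=\nu',\qquad\prob(B,\,Z_s\in\cdot)=\alpha,\qquad\prob(B,\,Z_{s+\delta}\in\cdot)=\alpha P^\delta.
\]
Hence $\prob(A)=\prob(B)=1/4$, and the law of $Z_\theta$ is $\alpha+(\nu'-\alpha)+\alpha P^\delta=\nu$.
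\end{proof}

When $P^n(a,b)>0$, the \emph{bridge of length $n$ from $a$ to $b$} is the law of $(Z_0,\dots,Z_n)$ under $\law_a$, conditioned on $Z_n=b$. If $b$ is drawn from $P^n(a,\cdot)$ and then a bridge is run to $b$, the resulting path has the law of the first $n$ steps of the chain from $a$.

Let $X$ have law $\law_x$, and let $U_k,V_k$, $k\ge0$, be uniform on $[0,1]$, independent of each other and of $X$. We construct $Y$ in rounds, starting from $Y_0=y$ and $r_0=t_0=0$. When round $k$ begins, $X$ has been read up to time $r_k$ and $Y$ has been defined up to time $t_k$. Put $L_k:=t_k-r_k$. The round specifies a length $n_k\ge1$, a number $\theta_k\ge0$ of further steps of $X$ to be read, and an end point $b_k$. We use $V_k$ to draw $(Y_{t_k},\dots,Y_{t_k+n_k})$ from the bridge of length $n_k$ from $Y_{t_k}$ to $b_k$, and we set
\[
 r_{k+1}:=r_k+\theta_k,\qquad t_{k+1}:=t_k+n_k.
\]
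The choices are as follows.
\begin{itemize}
 \item \emph{Round $0$.} Take $n_0=m$ and $\theta_0=0$. Use $U_0$ to draw $b_0$ from $P^m(y,\cdot)$.
 \item \emph{Round $1$.} Take $n_1=\theta_1=m$. For each $z\in E$ we have $\|P^m(x,\cdot)-P^m(z,\cdot)\|\le1/2$, so these two laws have a coupling $\gamma_z$ that gives mass at least $1/2$ to the diagonal. Use $U_1$ to draw $b_1$ from the conditional law of the second coordinate under $\gamma_{Y_m}$, given that the first equals $X_m$. Define $S:=[b_1=X_m]$.
 \item \emph{Round $k\ge2$, on $S$.} Take $n_k=s(L_k)$. Let $\theta_k$ be given by Lemma \ref{l:stop} with $a=X_{r_k}$, $s=s(L_k)$, $\delta=\delta(L_k)$, $Z=X_{r_k+\cdot}$ and $U=U_k$. Put $b_k:=X_{r_k+\theta_k}$.
 \item \emph{Round $k\ge2$, on $S^c$.} Take $n_k=1$ and $\theta_k=0$. Use $U_k$ to draw $b_k$ from $P(Y_{t_k},\cdot)$.
\end{itemize}
In every round $\theta_k\le L_k+1$. Indeed, $L_1=m$, and for $k\ge2$ this follows from \eqref{e:room}. Consequently $L_{k+1}=L_k+n_k-\theta_k\ge0$, so the induction can always be continued, and
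\begin{equation}\label{e:ontime}
 r_{k+1}\le t_k+1,\qquad k\ge0.
\end{equation}
On $S$ we have $Y_{t_k}=b_{k-1}=X_{r_k}$ for all $k\ge2$.

\begin{prop}\label{p:coupling}
The pair $(X,Y)$ has the following properties:
\begin{enumerate}
 \item[i)] $Y$ has law $\law_y$;
 \item[ii)] the coupling is causal;
 \item[iii)] conditions i)--iii) of Theorem \ref{t:criterion} hold.
\end{enumerate}
\end{prop}

\begin{proof}
For $0\le k\le\infty$ let $\cX^k_t:=\sigma(X_u,U_i,V_i;\ u\le t,\ i<k)$. By induction, $r_k$ is a finite stopping time of $\cX^k$. Write $\G_k:=\cX^k_{r_k}$ for the information used before round $k$. These $\sigma$-algebras increase with $k$. The variables $t_k$, $n_k$ and $Y_0,\dots,Y_{t_k}$ are $\G_k$-measurable, and $S\in\G_2$. By the strong Markov property, given $\G_k$ the process $X_{r_k+\cdot}$ has law $\law_{X_{r_k}}$, and $U_k,V_k$ are independent uniform variables that are independent of it.

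We claim that
\begin{equation}\label{e:endpoint}
 \prob(b_k\in\cdot\,|\,\G_k)=P^{n_k}(Y_{t_k},\cdot).
\end{equation}
In round $0$, and on $S^c$ in rounds $k\geq2$, this is the definition of $b_k$. In round $1$ we have $r_1=0$, so the conditional law of $(X_m,b_1)$ is $\gamma_{Y_m}$. On $S$ in rounds $k\ge2$, the claim follows from Lemma \ref{l:stop} and $Y_{t_k}=X_{r_k}$. By \eqref{e:endpoint} all the bridges are almost surely well defined. Moreover, given $\G_k$, the path $(Y_{t_k},\dots,Y_{t_{k+1}})$ has the law of $n_k$ steps of the chain from $Y_{t_k}$.

Fix $t\ge0$ and states $y_0,\dots,y_{t+1}$, and let $F:=[Y_0=y_0,\dots,Y_t=y_t]$. The events $A_k:=[t_k\le t<t_{k+1}]$ form a partition, and $A_k\in\G_k$ because $n_k$ is chosen before the round begins. Conditioning on $\G_k$, we obtain
\[
 \prob(A_k\cap F,\ Y_{t+1}=y_{t+1})=\prob(A_k\cap F)\,P(y_t,y_{t+1}).
\]
Summing over $k$ proves i).

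For $t\ge1$ and $z\in E$, the event $[t_k<t\le t_{k+1},\,Y_t=z]$ belongs to $\G_{k+1}=\cX^{k+1}_{r_{k+1}}$. By \eqref{e:ontime} it is contained in $[r_{k+1}\le t]$, so it belongs to $\cX^\infty_t$. Taking the union over $k$ shows that $Y$ is adapted to $\cX^\infty$. Since $X$ is a Markov chain with matrix $P$ in this filtration, ii) follows.

Finally, $r_2=m$ and $t_2=2m$, and $\prob(S)\ge1/2$ by the choice of $\gamma_z$. The second condition of Theorem \ref{t:criterion} holds by construction. On $S$ we have $L_{k+1}-L_k=s(L_k)-\theta_k$ for $k\ge2$. By Lemma \ref{l:stop} and the symmetry of $\eps$, the conditional law of this increment given $\G_k$ is that of $\delta(L_k)\eps$. This is the third condition.
\end{proof}

\begin{rem}
The coupling is not faithful in general. At time $t_k$ an observer of both processes has already seen the part of $X$ from which $b_k$ is selected, and so has information about where $Y$ is going. By \eqref{e:endpoint}, an observer of $Y$ alone has none.
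\end{rem}

\section{Existence and optimality of fast causal couplings}\label{s:main}
Proposition \ref{p:coupling} and Theorem \ref{t:criterion} reduce the upper bounds to the search for a cheap schedule. For a probability measure $\mu$ on $E$ and an integer $u\ge0$, define
\[
 H(\mu):=\sum_a\mu(a)\log\frac{\mu(a)}{\pi(a)},\qquad D(u):=\max_aH(P^u(a,\cdot)).
\]
The function $D$ is nonincreasing, and $0\le D\le\log(1/\pi_*)$.

\begin{thm}\label{t:main}
Let $P$ be lazy.
\begin{enumerate}
 \item[i)] We have $\tc\le C\,\tm^2$.
 \item[ii)] If $P$ is also reversible, then
 \begin{equation}\label{e:area}
  \tc\le C\sum_{u=1}^{\tm}\big(1+D(u)\big).
 \end{equation}
 In particular, $\tc\le C\,\tm\log(1/\pi_*)$.
\end{enumerate}
In each case, from every pair of states there is a causal coupling whose expected coalescence time obeys the same bound.
\end{thm}

\begin{rem}
Let $\Phi:=\min\{Q(A,A^c)/\pi(A):0<\pi(A)\le1/2\}$ be the conductance of a lazy reversible chain. The classical bounds $1/(4\Phi)\le\tm\le C\Phi^{-2}\log(1/\pi_*)$ (see \cite{SJ, LP}) now give
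\[
 \frac1{4\Phi}\le\tc\le\frac{C}{\Phi^2}\log^2(1/\pi_*).
\]
Thus, when $\log(1/\pi_*)$ is polynomial in the size of a problem, $\tc$ is polynomial if and only if $1/\Phi$ is. This applies to the Jerrum--Sinclair chain in its usual lazy form, for which $\log(1/\pi_*)$ is at most the number of edges of the graph.
\end{rem}

\begin{rem}
The logarithm disappears when the heat kernel decays polynomially. If $P^u(a,b)\le A(\tm/u)^{\beta}\pi(b)$ for all $a,b$ and $1\le u\le\tm$, where $A\geq 1$ and $\beta\geq 0$, then \eqref{e:area} gives $\tc\le C(1+\beta+\log A)\,\tm$.
\end{rem}

For the proof of ii) we need to know that a reversible chain tolerates large shifts in time. Entropy increments have been used to control total variation distances in, e.g., \cite{BDKY, Shkolnikov}. The inequality below combines this idea with a semigroup interpolation of the kind described in \cite{BGL}.

\begin{lem}\label{l:entropy}
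Let $P$ be lazy and reversible. For every probability measure $\mu$ and every $n\ge1$,
\[
 \|\mu P^{n-1}-\mu P^n\|\le\frac1n\sqrt{2\big(H(\mu)-H(\mu P^n)\big)}.
\]
\end{lem}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\pi)$, and put
\[
 \cE(f,g):=\langle f,(I-P)g\rangle=\sum_{a,b:\,f(a)>f(b)}Q(a,b)(f(a)-f(b))(g(a)-g(b)).
\]
Write $\mathcal Vg:=P(g^2)-(Pg)^2$. In the formula
\[
 \mathcal Vg(a)=\frac12\sum_{b,b'}P(a,b)P(a,b')(g(b)-g(b'))^2
\]
keep only the terms with $b=a$ or $b'=a$. Laziness then gives
\begin{equation}\label{e:lazyvar}
 \sum_bP(a,b)(g(a)-g(b))^2\le2\,\mathcal Vg(a).
\end{equation}
Let $f\ge0$. When $f(a)>f(b)$ we have $f(a)-f(b)\le2\sqrt{f(a)}\,(\sqrt{f(a)}-\sqrt{f(b)})$. By the Cauchy--Schwarz inequality and two applications of \eqref{e:lazyvar},
\begin{equation}\label{e:cs}
 |\cE(f,g)|\le2\,\cE(\sqrt f,\sqrt f)^{1/2}\big(2\langle f,\mathcal Vg\rangle\big)^{1/2}\le2\sqrt2\,\langle1,\mathcal V\sqrt f\rangle^{1/2}\langle f,\mathcal Vg\rangle^{1/2}.
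\end{equation}
Next,
\begin{equation}\label{e:varent}
 \mathcal V\sqrt f\le P(f\log f)-(Pf)\log(Pf).
\end{equation}
Indeed, both sides vanish at a point where $Pf=0$. At any other point we may assume, by homogeneity, that $Pf=1$. Since $z\log z\ge2(z-\sqrt z)$ for $z\ge0$, the right side is then at least $2(1-P\sqrt f)\ge1-(P\sqrt f)^2$.

Now fix $A\subset E$. Let $g_u:=P^u\indic_A$, and let $f_u$ be the density of $\mu P^u$ with respect to $\pi$. Reversibility gives $f_{u+1}=Pf_u$. For each $u=0,\dots,n-1$,
\begin{equation}\label{e:split}
 \mu P^{n-1}(A)-\mu P^n(A)=\cE(f_u,g_{n-1-u}).
\end{equation}
Integrating \eqref{e:varent} against $\pi$ and summing, we get
\[
 \sum_{u<n}\langle1,\mathcal V\sqrt{f_u}\rangle\le H(\mu)-H(\mu P^n).
\]
The second factors in \eqref{e:cs} also telescope:
\[
 \sum_{u<n}\langle f_u,\mathcal Vg_{n-1-u}\rangle=\sum_{u<n}\big(\langle f_{u+1},g_{n-1-u}^2\rangle-\langle f_u,g_{n-u}^2\rangle\big)=\langle f_0,g_n-g_n^2\rangle\le\frac14.
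\]
Add the $n$ identities \eqref{e:split}, apply \eqref{e:cs} to each term, and use the Cauchy--Schwarz inequality in $u$. This gives $n|\mu P^{n-1}(A)-\mu P^n(A)|\le\sqrt{2(H(\mu)-H(\mu P^n))}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:coupling} and Theorem \ref{t:criterion}, it is enough to bound the cost of one schedule in each case.

i) Since $P$ is lazy, the pair $(s_j,\delta_j)=(1,1)$ satisfies Definition \ref{d:schedule} for every $j$. With this choice $\Gamma=\sum_{j<J}4^j\le64m^2/3$.

ii) Use the pair $(1,1)$ for $j=0,1$. For $2\le j<J$, put $h:=2^{j-2}$ and $\lambda:=1+8D(h)$, and note that $h<m$. If $h^2<\lambda$, use $(1,1)$ again. Its contribution to $\Gamma$ is $16h^2\le16\lambda$. If $h^2\ge\lambda$, take
\[
 s_j:=3h,\qquad\delta_j:=\lfloor h/\sqrt\lambda\rfloor .
\]
Then $1\le\delta_j\le h$, so Definition \ref{d:schedule} i) holds. Lemma \ref{l:entropy}, applied with $\mu=P^h(a,\cdot)$ and $n=u-h$, gives
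\[
 \|P^{u-1}(a,\cdot)-P^u(a,\cdot)\|\le\sqrt{2D(h)}/h,\qquad u\ge2h.
\]
Summing over $s_j-\delta_j<u\le s_j$, we find that the distance in Definition \ref{d:schedule} ii) is at most $\sqrt{2D(h)/\lambda}\le1/2$. As $\delta_j\ge h/(2\sqrt\lambda)$, the contribution to $\Gamma$ is at most $192h\lambda$.

In both cases the index $j$ contributes at most $192h(1+8D(h))$. Since $D$ is nonincreasing, this is at most $384\sum_{h/2<u\le h}(1+8D(u))$. These ranges of $u$ are disjoint subsets of $\{1,\dots,m\}$. Hence $\Gamma\le5+384\sum_{u=1}^m(1+8D(u))$, which proves \eqref{e:area}. The last bound in ii) follows because $\log(1/\pi_*)\ge\log2$.
\end{proof}

We now turn to lower bounds.

\begin{thm}\label{t:sharp}
\begin{enumerate}
 \item[i)] For the lazy simple random walk on a finite connected $d$-regular graph with $d\ge3$ and girth $g$,
 \[
  \tc\ge c\,g^2\qquad\text{and}\qquad\tf\ge\tfrac34(d-1)^{g/4-2}-1.
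 \]
 \item[ii)] For every prime $q\ge5$ there is a symmetric transition matrix on $q^2$ states, which is not lazy, with $\tm\le2$ and $\tc\ge3q/4$.
 \item[iii)] For every sufficiently large $n$ there is a lazy chain, which is not reversible, with $\tm\le Cn$, $\pi_*\ge cn^{-7}$ and $\tc\ge n^2/12$.
\end{enumerate}
\end{thm}

Lubotzky, Phillips and Sarnak \cite{LPS} constructed, for infinitely many $N$, connected $6$-regular graphs on $N$ vertices with girth at least $c\log N$ and spectral gap at least $c$. The lazy walks on these graphs have $\tm$ of order $\log N$. By i) and Theorem \ref{t:main}, $\tc$ is of order $\log^2N$, while $\tf\ge N^c$ for large $N$. So both bounds in \eqref{e:intro} are attained up to constants. Part ii) shows that both fail without laziness, and part iii) that the second fails without reversibility. The bound on $\tf$ is a drift argument of the type used in \cite{KR}, and is included for comparison.

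\begin{proof}
i) Let $\rho$ be the graph distance, and start from two vertices at distance $\lfloor g/2\rfloor$ on a shortest cycle. We use the covering map from the $d$-regular tree, which preserves the distance between any two vertices that are at most $g/2$ apart in the tree. Since $\tc\ge1$, in proving the first bound we may assume that $h:=\lfloor g/10\rfloor\ge400$. Given a causal coupling, put
\[
 R_k:=\rho(X_{kh},Y_{kh}),\quad A_k:=\rho(X_{kh},X_{(k+1)h}),\quad B_k:=\rho(Y_{kh},Y_{(k+1)h}).
\]

Each of the sequences $(A_k)$ and $(B_k)$ is iid, and the common law is that of the distance from the root after $h$ steps of the lazy walk on the tree. This distance has drift $v:=(d-2)/(2d)$ away from the root and $v+1/d$ at the root. Hence it equals $vh+M+G/d$, where $M$ is a martingale term with $\expec[M^2]\le h/2$, and $G$ counts the visits to the root before time $h$. Each visit is the last one with probability at least $1/4$, so $\expec[G^2]\le32$. It follows that $\Var(A_0)\le h+64/9\le9h$. By Doob's inequality, for any $n\ge1$ the variable
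\[
 W:=\max_{k\le n}\Big|\sum_{i<k}(A_i-\expec[A_0])\Big|+\max_{k\le n}\Big|\sum_{i<k}(B_i-\expec[A_0])\Big|
\]
satisfies $\expec[W]\le12\sqrt{nh}$. So far only the two marginal laws have been used.

Define
\[
 \Delta_k:=\big(R_k+A_k-\rho(Y_{kh},X_{(k+1)h})\big)\indic_{[R_k<4h]}\ge0.
\]
On $[R_k<4h]$, lift $X_{kh}$ to the root of the tree, and lift both the geodesic to $Y_{kh}$ and the next $h$ steps of $X$. All distances involved are at most $5h\le g/2$. So $\Delta_k$ is twice the length of the common part of the geodesics from the root to the lifts of $Y_{kh}$ and $X_{(k+1)h}$. By causality, given $\F_{kh}$ and $A_k$, the latter lift is uniform on its sphere. Therefore $\prob(\Delta_k\ge2i)\le2^{-i}$ for $i\ge1$, and $\expec[\Delta_k]\le2$. The triangle inequality gives
\begin{equation}\label{e:tri}
 R_{k+1}\ge R_k+A_k-B_k-\Delta_k\qquad\text{on }[R_k<4h].
\end{equation}

Suppose that $R_n=0$. Since $R_0\ge4h$, there is a largest $k\le n$ with $R_{k-1}\ge4h$. Then $R_k\ge2h$, and summing \eqref{e:tri} from $k$ to $n-1$ yields $2h\le2W+\sum_{i<n}\Delta_i$. By Markov's inequality,
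\[
 \prob(X_{nh}=Y_{nh})\le12\sqrt{n/h}+n/h.
\]
For $n=\lfloor h/400\rfloor$ this is at most $0.61$. As $d_{\mathrm{caus}}$ is nonincreasing, $\tc>nh\ge cg^2$.

Now consider a faithful coupling, for arbitrary $g$. Write $\rho_t:=\rho(X_t,Y_t)$ and $z:=(d-1)^{-1/2}$. If $1\le\rho_t\le g/2-2$, lifting to the tree shows that $\rho_{t+1}\ge\rho_t+\xi+\eta$, where $\xi:=\rho(X_{t+1},Y_t)-\rho_t$ and $\eta:=\rho(X_t,Y_{t+1})-\rho_t$. Given $\F_t$, each of $\xi$ and $\eta$ takes the values $-1,0,1$ with probabilities $1/(2d)$, $1/2$, $(d-1)/(2d)$. Thus $z^{2\xi}$ and $z^{2\eta}$ have conditional mean $1$, and the Cauchy--Schwarz inequality gives $\expec[z^{\rho_{t+1}}|\F_t]\le z^{\rho_t}$. This inequality is trivial when $\rho_t=0$. When $\rho_t>g/2-2$ we have $z^{\rho_{t+1}}\le z^{g/2-4}$. Hence
\[
 \prob(X_t=Y_t)\le\expec[z^{\rho_t}]\le(t+1)z^{g/2-4},
\]
which gives the bound on $\tf$.

ii) Call $(a,b),(u,u')\in\mathbb F_q^2$ \emph{neighbours} if $b+u'=au$. This relation is symmetric, and each point has exactly one neighbour with any given first coordinate. Two distinct points have exactly one common neighbour if their first coordinates differ, and none otherwise. Let $K$ be the transition matrix that moves to a uniformly chosen neighbour. Then
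\begin{equation}\label{e:K2}
 K^2(v,w)=q^{-2}\quad\text{whenever $v$ and $w$ have different first coordinates.}
\end{equation}
So $K$ is irreducible and aperiodic, and $K^2(v,\cdot)$ is within $1/q$ of the uniform law. Hence $\tm\le2$.

Take a causal coupling from two distinct points. If $X_t\ne Y_t$ and $X_{t+1}=Y_{t+1}$, then $X_{t+1}$ is the common neighbour of $X_t$ and $Y_t$. By causality this has probability at most $1/q$. Therefore $\prob(X_t=Y_t)\le t/q$.

iii) Choose a prime $q\in[n^2,2n^2]$. We subdivide the steps of $K$. The \emph{junctions} are the pairs $(v,i)\in\mathbb F_q^2\times\mathbb Z/3\mathbb Z$, and $i$ is called the layer. For each neighbour $w$ of $v$, join $(v,i)$ to $(w,i+1)$ by a directed path, called a \emph{track}, with its own interior states. Its length is $4n$ if $i\ne0$. If $i=0$, its length is $4n+(u\bmod n)$, where $u\in\{0,\dots,q-1\}$ is the first coordinate of $w$. Let $\widehat P$ enter a uniformly chosen outgoing track from each junction and advance by one step from each interior state, and put $P:=(I+\widehat P)/2$. The measure that gives weight $q$ to junctions and $1$ to interior states is invariant. Its total mass is at most $Cnq^3$, so $\pi_*\ge cn^{-7}$.

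We first bound the mixing time. Under $\widehat P$, layer $0$ is reached from any state within $13n$ steps. By \eqref{e:K2}, for every $w$ and every $0\le j<n$, a circuit from any junction of layer $0$ back to that layer has length $12n+j$ and ends at $(w,0)$ with probability at least
\[
 \frac{\lfloor q/n\rfloor-1}{q}\cdot\frac1{q^2}\ge\frac1{2nq^2}.
\]
In particular the chain is irreducible. Let $\zeta_k$ be a sum of $k$ independent uniform variables on $\{0,\dots,n-1\}$. We have $\prob(\zeta_{20}=j)=n^{-1}\prob(j-n<\zeta_{19}\le j)$, and the distribution function of $\zeta_{19}/n$ converges uniformly to that of a sum of $19$ uniform variables on $[0,1]$. So $\prob(\zeta_{20}=j)\ge c/n$ for $n\le j\le19n$, when $n$ is large. Condition on the first visit to layer $0$ and consider the next twenty circuits. This gives, for every state $z$ and every $w$,
\[
 \widehat P^j(z,(w,0))\ge\frac{c}{nq^2},\qquad254n\le j\le259n.
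\]
Let $\nu$ be the uniform law on the $nq^3$ states that are among the first $n$ interior states of a track leaving layer $0$. Then $\widehat P^j(z,\cdot)\ge c\nu$ for $255n\le j\le259n$. For large $n$, the number of moves made by $P$ in $514n$ steps lies in this range with probability at least $1/2$. Hence $P^{514n}(z,\cdot)\ge c\nu$ for all $z$, and this Doeblin condition yields $\tm\le Cn$.

For the lower bound, take a causal coupling from two distinct junctions and fix $t$. Let $N^X_u$ and $N^Y_u$ count the moves of $X$ and $Y$ up to time $u$, holding steps excluded. Each is a sum of independent fair Bernoulli variables. By Kolmogorov's inequality, the event
\[
 F:=\big[\,|N^X_u-u/2|<n/4\text{ and }|N^Y_u-u/2|<n/4\text{ for all }u\le t\,\big]
\]
has probability at least $1-8t/n^2$. Say that a state is \emph{attached} to a junction if it equals that junction or is interior to a track that starts or ends there. A state is attached to at most one junction of each layer. Call a time $u$ \emph{lucky} if, for some $v\ne v'$ with a common neighbour $w$,
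\begin{itemize}
 \item $X_u$ is a junction $(v,i)$ and $Y_u$ is attached to $(v',i)$, and
 \item $X_{u+1}$ is interior to the track from $(v,i)$ to $(w,i+1)$.
\end{itemize}
Given $\F_u$ there is at most one such track. So, by causality, each $u$ is lucky with probability at most $1/q$.

We claim that on $F\cap[X_t=Y_t]$ some $u<t$ is lucky. Delete the holding steps and trace the two paths backwards from time $t$ for as long as they agree. Their lengths differ by less than $n/2$, and neither starting point can be reached from the other in so few moves. Hence they separate before either is exhausted. Only junctions have more than one predecessor, so they separate at a junction $(w,i+1)$, which $X$ reached from some $(v,i)$ and $Y$ from some $(v',i)$ with $v'\ne v$. Let $u$ be the time at which $X$ left $(v,i)$ on this occasion, so that $X_u=(v,i)\ne X_{u+1}$. At time $u$, the process $X$ was between $4n$ and $5n$ moves short of this visit to $(w,i+1)$. On $F$, the numbers of moves of $X$ and $Y$ between times $u$ and $t$ differ by less than $n$. So $Y_u$ was between $3n$ and $6n$ moves short of the corresponding visit. Since every track has length at least $4n$, the state $Y_u$ is attached to $(v',i)$. This proves the claim.

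Consequently $\prob(X_t=Y_t)\le8t/n^2+t/q\le9t/n^2$, and $\tc\ge n^2/12$.
\end{proof}

\end{document}
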